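\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pao}[2]{\langle #1\rightarrow #2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ldeg}{ld}
\DeclareMathOperator{\vdeg}{vd}
\DeclareMathOperator{\mvd}{\mu vd}
\DeclareMathOperator{\nM}{nM}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}

\begin{document}

\title{A short proof of the bound on variables with\\ few occurrences in lean clause-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kullmann and Zhao proved that a lean clause-set of surplus $k$ has a variable which occurs at most $k$ times in each sign and at most $\nM(k) \le k+1+\log_2 k$ times altogether, where $\nM(k)$ is the $k$-th positive integer not of the form $2^m-1$. We prove this theorem by a single induction on the number of variables. The key observation is that, after restriction to a minimal set of variables realising the surplus, assigning a variable preserves leanness. Minimal unsatisfiability, saturation and Tarsi's Lemma are not used, and the inequality $d - \floor{\log_2 d} \le k$ replaces the analysis of the recursion for $\nM$. The induction is also an algorithm: if the bound on the total number of occurrences is violated, then it finds a non-trivial autarky in polynomial time, as Kullmann and Zhao conjectured to be possible.
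\end{abstract}

\section{Introduction}
\label{sec:intro}

A conjunctive normal form $F$ is \emph{lean} if one cannot satisfy some of its clauses by a partial assignment which leaves all other clauses untouched. Minimally unsatisfiable clause-sets are the basic examples. The \emph{surplus} $\sigma(F)$ is the least amount by which the number of clauses meeting a non-empty set of variables exceeds the size of that set. It is at most the \emph{deficiency} $\delta(F)$, the number of clauses minus the number of variables. The main theorem of Kullmann and Zhao \cite[Theorem 4.1]{KZ10} bounds the least number $\mvd(F)$ of occurrences of a variable in a lean $F$ by
\[
  \mvd(F) \le \nM(\sigma(F)),
\]
and provides a variable obeying this bound which has at most $\sigma(F)$ occurrences of each sign. Our aim is a short proof of this full statement.

The natural approach is to assign a variable and apply induction. The obstacle is that the resulting clause-set need not be lean. In \cite{KZ10} this is overcome by passing to a minimally unsatisfiable subset, saturating it, and using that saturated clause-sets remain minimally unsatisfiable when a variable is assigned. The bound is then transported back to $F$. A separate study of an auxiliary index function and of the jumps of $\nM$ solves the recursion which this process produces.

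We show that the obstacle disappears once $F$ is restricted to an \emph{inclusion-minimal} set of variables realising the surplus (Lemma \ref{lem:ext}). So the induction can be run on lean clause-sets directly. The quantity to carry through it is $d - \floor{\log_2 d}$ for $d = \mvd(F)$. Satisfying the more frequent literal of a rarest variable, say with $i$ occurrences, lowers the deficiency by exactly $i-1$, and it lowers this quantity by at most $i-1$.

\paragraph{Related work}
The inequality $\delta(F) \ge 1$ for minimally unsatisfiable $F$ is Tarsi's Lemma \cite{AL86}, and satisfying clauses through a matching, as we do, is the classical way to prove it. Kullmann extended it to $\sigma(F) \ge 1$ for lean $F$ \cite{Ku03}. He also obtained the bound $\delta(F)$ on both literal-degrees of some variable of a minimally unsatisfiable $F$, by splitting on a rarest variable \cite{Ku00}. The only other treatment of the main theorem known to us is the long version \cite{KZ14} of \cite{KZ10}. It organises the passage to lean clause-sets around variable-minimal unsatisfiability, and still rests on the minimally unsatisfiable case and on saturation. It also shows that the bound is sharp, and that the clauses satisfied by an autarky can be removed in polynomial time when the bound fails. Finding the autarky itself is Conjecture 4.3 of \cite{KZ10}; it is listed as open in \cite{KZ14,Ku16}, and we know of no later solution.

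Several of our ingredients come from \cite{KZ10}: the restriction to a set realising the surplus, and the choice of the literal to be satisfied. Minimal such sets appear there in Definition 4.10, in the discussion of the conjecture, and the count in our Lemma \ref{lem:ext} is a strict variant of the count in their Lemma 4.6. Spending one unit of slack in a Hall-type condition is the idea of the Halmos--Vaughan proof of the marriage theorem \cite{HV50}, and Szeider \cite{Sz04} uses expansion of variable sets to control the maximal deficiency under splitting. What we add is that this slack preserves leanness, and hence can replace saturation.

\paragraph{Overview}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:nonmer} expresses the bound as an inequality. In Section \ref{sec:lean} we prove the extension lemma (Subsection \ref{sec:crit}) and the theorem (Subsection \ref{sec:proof}), and then derive the algorithm (Subsection \ref{sec:find}). Section \ref{sec:strength} records what more the proof gives, and Section \ref{sec:open} concludes.

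\section{Preliminaries}
\label{sec:prelim}

The notation is that of \cite{KZ10}, with $\NN = \{1,2,\dots\}$. The one external result used for the main theorem is Hall's theorem \cite{Ha35}: a finite family of finite sets has distinct representatives if any $t$ of its members together contain at least $t$ elements, for every $t$.

\subsection{Clause-sets}

A \textbf{clause} is a finite set of literals containing no complementary pair $x, \ol{x}$. A \textbf{multi-clause-set} $F$ is a finite multiset of clauses. Clauses are always counted with multiplicity, and algorithms receive $F$ as a list with repetitions. We write $\var(F)$ for the set of variables occurring in $F$, $n(F)$ for their number, $c(F)$ for the number of clauses, and $\delta(F) := c(F) - n(F)$. The number of clauses containing the literal $x$ is $\ldeg_F(x)$. The \textbf{degree} of a variable is $\vdeg_F(v) := \ldeg_F(v) + \ldeg_F(\ol{v})$, and $\mvd(F)$ is the least degree of a variable in $\var(F)$.

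We obtain $\pao{x}{1} * F$ by deleting the clauses containing $x$ and deleting $\ol{x}$ from the others. For $U \sse \var(F)$, the \textbf{restriction} $F[U]$ consists of the clauses having a variable in $U$, each cut down to its literals over $U$. Neither operation merges equal clauses. For $n(F) > 0$ the \textbf{surplus} is
\[
  \sigma(F) := \min_{\es \ne U \sse \var(F)} \delta(F[U]) = \min_{\es \ne U \sse \var(F)} \bigl(c(F[U]) - \abs{U}\bigr) \le \delta(F).
\]
A non-empty set $V$ with $\delta(F[V]) = \sigma(F)$ \textbf{realises} the surplus.

\subsection{Autarkies}

An \textbf{autarky} for $F$ is a partial assignment satisfying each clause of $F$ in which it assigns a variable. It is \textbf{non-trivial} if it assigns a variable of $F$, and $F$ is \textbf{lean} if it has no non-trivial autarky. Thus a lean $F$ with $n(F) > 0$ is unsatisfiable, and each of its variables occurs in both signs.

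\section{Non-Mersenne numbers}
\label{sec:nonmer}

For $d \in \NN$ let
\[
  s(d) := d - \floor{\log_2 d}.
\]
Then $s(1) = 1$, and $s(d+1) - s(d)$ is $0$ if $d+1$ is a power of two, and $1$ otherwise. So $s$ is positive and non-decreasing, and
\[
  N(k) := \max\{d \in \NN : s(d) \le k\}
\]
is the $k$-th positive integer not of the form $2^m-1$. Since halving lowers the logarithm by one, we have
\begin{equation}\label{eq:half}
  s(d) \le s(d-i) + i - 1 \quad \text{for } 1 \le d-i \le d/2,
\end{equation}
with equality for $d - i = \floor{d/2}$. This is all the arithmetic our induction needs. In \cite{KZ10} the bound is defined by a recursion, so we check that it is the same function.

\begin{defi}[\cite{KZ10}]
Let $\nM(1) := 2$, and $\nM(k) := \max_{2 \le i \le k} \min(2i, \nM(k-i+1)+i)$ for $k \ge 2$.
\end{defi}

\begin{lem}\label{lem:nm}
We have $\nM = N$. Hence, for $d,k \in \NN$, $d \le \nM(k)$ if and only if $s(d) \le k$.
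\end{lem}
\begin{proof}
We have $N(1) = 2$, and we verify the recursion for $N$ at $k \ge 2$. If $2 \le i \le k$ and $d = \min(2i, N(k-i+1)+i)$, then $1 \le d-i \le d/2$ and $s(d-i) \le k-i+1$. So \eqref{eq:half} gives $s(d) \le k$, that is, $d \le N(k)$.

Conversely, take $d := N(k) \ge 4$ and $i := \lceil d/2 \rceil \ge 2$. Equality in \eqref{eq:half} gives $1 \le s(d-i) \le k-i+1$. So $i \le k$ and $d \le \min(2i, N(k-i+1)+i)$.
\end{proof}

Remarks:
\begin{enumerate}
\item No even number has the form $2^m-1$, so $d := \nM(k)$ is at most $2k$. Therefore $\nM(k) \le k + \floor{\log_2 d} \le k + 1 + \floor{\log_2 k}$.
\item In words, the main theorem says that the least degree $d$ exceeds the surplus by at most $\log_2 d$.
\end{enumerate}

\section{Lean clause-sets and the surplus}
\label{sec:lean}

We prove the following two statements. The first is the theorem of Kullmann and Zhao, and the second settles their conjecture.

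\begin{thm}\label{thm:main}
Let $F$ be a lean multi-clause-set with $n(F) > 0$. Then $\sigma(F) \ge 1$, and some $v \in \var(F)$ satisfies
\[
  \vdeg_F(v) \le \nM(\sigma(F)) \quad \text{and} \quad \ldeg_F(v), \ldeg_F(\ol{v}) \le \sigma(F).
\]
\end{thm}

\begin{thm}\label{thm:alg}
Given a multi-clause-set $F$ with $n(F) > 0$ such that $\sigma(F) \le 0$ or $\mvd(F) > \nM(\sigma(F))$, a non-trivial autarky for $F$ can be computed in polynomial time.
\end{thm}

\subsection{Critical clause-sets}
\label{sec:crit}

\begin{defi}
A multi-clause-set $F$ with $n(F) > 0$ and without empty clauses is \textbf{critical} if $\delta(F[U]) > \delta(F)$ for all $\es \ne U \subsetneq \var(F)$. In that case $\sigma(F) = \delta(F)$.
\end{defi}

\begin{lem}\label{lem:restr}
Let $V$ be inclusion-minimal among the sets realising the surplus of $F$. Then $F[V]$ is critical, with surplus $\sigma(F)$. Literals over $V$ have the same degrees in $F[V]$ as in $F$, and an autarky for $F[V]$ with domain in $V$ is an autarky for $F$.
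\end{lem}
\begin{proof}
The first claim holds because $F[V][U] = F[U]$ for $U \sse V$. The others hold because $F[V]$ retains every occurrence of every literal over $V$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:ext}
Let $F$ be critical, and let $x$ be a literal over $v \in \var(F)$. Let $\vp$ be an autarky for $\pao{x}{1} * F$ whose domain $U$ is a non-empty subset of $\var(F) \sm \{v\}$. Then $\vp$ extends to a satisfying assignment of $F$. In particular, if $F$ is lean, then so is $\pao{x}{1} * F$.
\end{lem}
\begin{proof}
Extend $\vp$ by making $x$ true. Every clause of $F$ with a variable in $U$ is now satisfied, by $x$ or else by $\vp$. Let $R$ consist of the clauses of $F$ with no variable in $U$.

Put $V := \var(F)$ and $k := \delta(F)$. For a sub-multiset $S$ of $R$, let $U'$ be the set of variables in $V \sm \{v\}$ not occurring in $S$. We have $\es \ne U \sse U' \subsetneq V$, so by criticality at least $\abs{U'} + k + 1$ clauses of $F$ have a variable in $U'$. None of these is in $S$, whence
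\begin{equation}\label{eq:hall}
  c(S) \le (\abs{V} + k) - (\abs{U'} + k + 1) = \abs{\var(S) \sm \{v\}}.
\end{equation}
By Hall's theorem we can choose distinct variables, one from each clause of $R$, all different from $v$. They are still unassigned, and we set each of them so as to satisfy its clause.
\end{proof}

\subsection{Proof of the bound}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k := \sigma(F)$. By Lemma \ref{lem:nm} and $s \ge 1$, it suffices to find a variable $v$ with $s(\vdeg_F(v)) \le k$ and both literal-degrees at most $k$. We use induction on $n(F)$. By Lemma \ref{lem:restr} we may assume that $F$ is critical, so that $\delta(F) = k$.

Let $v$ have the least degree $d$, and let $x$ be a literal over $v$ with the larger degree $i$. Both signs of $v$ occur, so $1 \le d-i \le d/2$. We must show $i \le k$ and $s(d) \le k$. If $n(F) = 1$, then $d = k+1 \ge 2$, and both $i$ and $s(d)$ are at most $d-1 = k$.

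Otherwise let $G := \pao{x}{1} * F$, which is lean by Lemma \ref{lem:ext}. Exactly $i$ clauses have been deleted, so every variable of $F$ other than $v$ still has degree at least $d - i \ge 1$ in $G$. Thus $n(G) = n(F) - 1$ and $\delta(G) = k-i+1$, and the induction hypothesis gives
\[
  1 \le s(d-i) \le s(\mvd(G)) \le \sigma(G) \le \delta(G) = k-i+1 .
\]
Hence $i \le k$, and by \eqref{eq:half} also $s(d) \le s(d-i) + i - 1 \le k$.
\end{proof}

Remarks:
\begin{enumerate}
\item Tarsi's Lemma was not assumed. It is contained in the conclusion $\sigma(F) \ge 1$.
\item Even Hall's theorem can be avoided in showing that $G$ is lean. Suppose that $G$ is not lean, and repeatedly delete the clauses satisfied by a non-trivial autarky until a lean $H$ remains. Like $G$, this $H$ is unsatisfiable, so $c(H) > n(H)$; this is trivial for $n(H) = 0$, and is given by the induction hypothesis otherwise. But $U := \var(G) \sm \var(H)$ is non-empty, and the count \eqref{eq:hall}, applied to the clauses of $F$ from which $H$ arises, gives $c(H) \le n(H)$.
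\end{enumerate}

\subsection{On finding the autarky}
\label{sec:find}

We use that maximum bipartite matchings and minimum cuts are computable in polynomial time. By the former, the extension in Lemma \ref{lem:ext} is computable in polynomial time. The latter gives the following routine fact.

\begin{lem}\label{lem:cut}
An inclusion-minimal set realising the surplus can be computed in polynomial time.
\end{lem}
\begin{proof}
Fix $u \in \var(F)$. Form a network with an arc from the source to each variable, of capacity $\infty$ for $u$ and $1$ for the others, an arc of capacity $\infty$ from each variable to each clause in which it occurs, and an arc of capacity $1$ from each clause to the sink. The cheapest cut having exactly the variables $U \ni u$ on the source side has capacity $n(F) - \abs{U} + c(F[U]) = n(F) + \delta(F[U])$. Trying all $u$, we can therefore compute the surplus of any multi-clause-set.

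Now start with $V := \var(F)$, and delete a variable $w$ from $V$ as long as there is one with $V \ne \{w\}$ and $\sigma(F[V \sm \{w\}]) = \sigma(F)$. At the end some subset of $V$ realises the surplus of $F$, but no proper subset does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
By Lemma \ref{lem:nm} and $s \ge 1$, the hypothesis is equivalent to
\begin{equation}\label{eq:viol}
  s(\mvd(F)) > \sigma(F).
\end{equation}
The algorithm is recursive.
\begin{enumerate}
\item Replace $F$ by $F[V]$, for $V$ as in Lemma \ref{lem:cut}.
\item If some literal $y$ occurs in $F$ while $\ol{y}$ does not, return $\pao{y}{1}$.
\item Otherwise choose $v,d,x,i$ as in Subsection \ref{sec:proof}, and compute recursively a non-trivial autarky for $G := \pao{x}{1} * F$ with domain in $\var(G)$. Return its extension to a satisfying assignment of $F$, given by Lemma \ref{lem:ext}.
\end{enumerate}
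By Lemma \ref{lem:restr}, Step 1 preserves \eqref{eq:viol}, and the assignment returned is a non-trivial autarky for the input. It remains to justify the recursive call. In Step 3 put $k := \sigma(F) = \delta(F)$. We have $1 \le d-i \le d/2$. Also $n(F) \ge 2$, since otherwise $s(d) \le d-1 = k$, contrary to \eqref{eq:viol}. As before, $n(G) = n(F)-1$ and $\mvd(G) \ge d-i$, so by \eqref{eq:half}
\[
  s(\mvd(G)) \ge s(d-i) \ge s(d) - i + 1 > k-i+1 = \delta(G) \ge \sigma(G).
\]
Thus $G$ satisfies \eqref{eq:viol}. There is a single recursive call, on an instance which is no larger and has fewer variables, so the total time is polynomial.
\end{proof}

Conjecture 4.3 of \cite{KZ10} also allows the hypothesis $\mvd(F) > \nM(\delta(F))$. This case is covered, since $\sigma(F) \le \delta(F)$ and $\nM$ is increasing.

\section{On strengthening the bound}
\label{sec:strength}

The function $\nM$ cannot be lowered for lean clause-sets \cite{KZ14}. Our proof does, however, say where the rare variables are, and it bounds the literal-degrees for a whole set of variables at once.

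\begin{corol}
Let $F$ be lean with $n(F) > 0$, and let $V$ be any inclusion-minimal set realising the surplus. Then every literal over $V$ has degree at most $\sigma(F)$, and every variable of least degree within $V$ has degree at most $\nM(\sigma(F))$.
\end{corol}
\begin{proof}
The second claim, and the first for $\abs{V} = 1$, were shown in Subsection \ref{sec:proof}, where the choices of $V$ and $v$ were arbitrary. So let $\abs{V} \ge 2$, and assume $F = F[V]$. Take any literal $x$ over some $v \in V$, and put $G := \pao{x}{1} * F$. If some $w \in V \sm \{v\}$ did not occur in $G$, then $\pao{w}{1}$ would be an autarky for $G$, and Lemma \ref{lem:ext} would make $F$ satisfiable. So $\var(G) = V \sm \{v\}$. Since $G$ is lean, Theorem \ref{thm:main} gives $1 \le \delta(G) = \sigma(F) - \ldeg_F(x) + 1$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

The bound $\mvd(F) \le \nM(\sigma(F))$ and its algorithmic form both follow by alternating two operations: restricting to a minimal set realising the surplus, and satisfying the more frequent literal of a rarest variable. Two other problems from \cite{KZ10} are not addressed by this argument.
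\begin{enumerate}
\item What is the right bound for non-boolean variables? Saturation, which is unavailable there, is no longer needed. However, a variable with $q$ values has weight $q-1$ in the deficiency, while criticality supplies only one spare clause, so \eqref{eq:hall} does not carry over directly.
\item What is the exact bound for minimally unsatisfiable clause-sets of deficiency $k$? It is smaller than $\nM(k)$ for infinitely many $k$ \cite{KZ14}, so an answer must use more than leanness.
\end{enumerate}

\end{document}
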